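\documentclass{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ogrt}{\mathfrak{ogrt}}
\newcommand{\ot}{\mathfrak{ot}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pent}{pent}

\title{A short proof of the odd Deligne--Drinfeld conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naef and Willwacher have shown that the odd Grothendieck--Teichm\"uller Lie algebra is free on a single odd generator of weight 3. We give a simpler proof. The upper bound on the dimension is read off from the standard braid action on a free Lie algebra of rank three, after setting the squares of two, and then of all three, generators to zero. We also construct the solutions of weights 3 and 6, without expanding any of the defining equations in weight 6.
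\end{abstract}

\maketitle

\section{Introduction}
Drinfeld \cite{Drinfeld} defined the Lie algebra $\grt_1$ by linear equations on Lie polynomials in two variables. According to the Deligne--Drinfeld conjecture it is free, with one generator in each odd weight $\geq3$. Brown \cite{Brown} proved that $\grt_1$ contains such a free Lie algebra, and OpenAI \cite{OpenAI} recently proved, by reduction to characteristic 2, that it is no larger. The latter argument has been simplified by Willwacher \cite{Willwacher} and by Enriquez and Schneps \cite{ES}; see also \cite{Markarian}.

Naef and Willwacher \cite{NW} considered the corresponding equations in odd variables and found that only two independent solutions remain. Their proof rests on a specially constructed representation of the four-strand odd Drinfeld--Kohno Lie algebra. In this note we show that the ordinary braid action on a free Lie algebra gives the same result with much less computation.

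\medskip
{\bf Definitions and the main theorem.}
All Lie algebras are over $\Q$ and graded by weight, and signs are governed by the parity of the weight. For odd $X$ we put $X^2=\frac12[X,X]$. Thus $[X,[X,Z]]=[X^2,Z]$, and $[X,Y]=[Y,X]$ if $Y$ is odd too. The free Lie algebra on one odd generator $X$ has basis $X,X^2$.

The odd Drinfeld--Kohno Lie algebra $\ot_n$ has generators $t_{ij}=-t_{ji}$ of weight 1, for $1\leq i\neq j\leq n$, and relations
\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0,
\]
where different letters stand for different indices. Let $\Lie(x,y)$ be free on two generators of weight 1.

\begin{defi}[\cite{NW}]
The space $\ogrt_1$ is the set of $\psi\in\Lie(x,y)$ for which the antisymmetry, 3-cycle and pentagon equations
\begin{gather}
\psi(x,y)+\psi(-y,-x)=0,\label{eq:anti}\\
\psi(t_{12},t_{23})+\psi(t_{23},t_{31})+\psi(t_{31},t_{12})=0,\label{eq:cycle}\\
\begin{aligned}
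&\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
&\qquad=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23})
\end{aligned}\label{eq:pent}
\end{gather}
hold in $\Lie(x,y)$, $\ot_3$ and $\ot_4$, respectively. Its weight $n$ part is denoted by $\ogrt_1^{(n)}$.
\end{defi}

The Ihara bracket on $\Lie(x,y)$ is
\[
\{f,g\}=[f,g]+\partial_fg-(-1)^{|f||g|}\partial_gf,
\]
where $\partial_f$ is the derivation with $\partial_fx=0$ and $\partial_fy=-[f,y]$. Evaluation on $x$ and $y$ gives $[\partial_f,\partial_g]=\partial_{\{f,g\}}$. So $f\mapsto(f,\partial_f)$ is a bracket-preserving injection into $\Lie(x,y)\rtimes\Der(\Lie(x,y))$, and the Ihara bracket is a graded Lie bracket.

\begin{ex}\label{ex:low}
There are no nonzero solutions of weight 1 or 2. Indeed, \eqref{eq:anti} leaves only the multiples of $x+y$ and of $x^2-y^2$. The morphism $\ot_4\to\Lie(x)$ that sends $t_{12}$ to $x$ and the other five generators to zero turns \eqref{eq:pent} into $\psi(x,0)=0$, which excludes both. In weight 3 we will find the solution
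\[
\sigma_3=[x+y,[x,y]]=[x^2,y]+[y^2,x].
\]
\end{ex}

\begin{thm}[Naef--Willwacher \cite{NW}]\label{thm:main}
The elements $\sigma_3$ and $\{\sigma_3,\sigma_3\}$ form a basis of $\ogrt_1$. Hence $\ogrt_1$ is closed under the Ihara bracket and is the free graded Lie algebra on $\sigma_3$. In particular, $\ogrt_1^{(n)}$ has dimension one for $n=3,6$ and vanishes for all other $n$.
\end{thm}

In \cite[Section~3]{NW} this theorem is combined with known results on graph complexes to compute the cohomology of the odd Kontsevich graph complex in the bottom degree. We do not revisit that deduction.

\medskip
{\bf Relation to earlier proofs.}
We keep the plan of \cite{NW}, which goes back to \cite{OpenAI,Willwacher}: reduce a solution modulo $x^2$, show that nothing is lost, and bound the image. To carry it out, \cite{NW} builds a morphism out of $\ot_4$ from a table of four derivations and an auxiliary odd variable. It then derives a reconstruction formula from the pentagon and a second formula from a permuted pentagon, and passes these through two further morphisms. None of these constructions is needed here. For injectivity we let the pentagon act on the single element $t_{23}$ and compare words. For the image we use one identity in a free Lie algebra.

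The idea of removing terms of the pentagon by killing squares of generators comes from the even case. Such squares vanish in Willwacher's representation \cite[Section~3.1]{Willwacher}, and in the quotient of an associated graded Lie algebra used by Enriquez and Schneps \cite[\S3.2]{ES}. The relation $F(u,v,w)=F(0,-v,w)$ below, and a variant of its companion, are also the last step in \cite{NW}.

That $\sigma_3$ and $\{\sigma_3,\sigma_3\}$ are solutions is left to explicit verification in \cite{NW}. We prove it in Section~\ref{sec:existence}, adapting the classical argument that $\grt_1$ is closed under the Ihara bracket (see \cite{Drinfeld,BarNatan} and \cite[Section~4.1]{Willwacher}). Apart from standard facts on free Lie algebras and enveloping algebras, the only result we quote is Mac Lane's coherence theorem, and it is used only in that section.

\subsection*{AI usage statement}
This note, including its proofs, was produced by an AI system. No step relies on machine computation.

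\section{Proof of the main theorem}

\subsection{Free generators}
We start with an instance of Lazard elimination.

\begin{lemma}\label{lem:free}
The part of $\Lie(x,y)$ of weight $\geq2$ is freely generated by
\[
x^2,\quad y^2,\quad [x,y],\quad [x^2,y],\quad [y^2,x].
\]
\end{lemma}
\begin{proof}
The operator $\ad_x$ sends these elements to $0$, $-[y^2,x]$, $[x^2,y]$, $[x^2,[x,y]]$ and $-[x^2,y^2]$, and symmetrically for $\ad_y$. So they generate an ideal as a Lie algebra, and this ideal is the whole part of weight $\geq2$. By the Poincar\'e--Birkhoff--Witt theorem its enveloping algebra has Hilbert series
\[
(1-2t)^{-1}(1+t)^{-2}=(1-3t^2-2t^3)^{-1}.
\]
This is the series of the free associative algebra on generators of weights $2,2,2,3,3$, so there are no relations.
\end{proof}

\subsection{The map \texorpdfstring{$\Phi$}{Phi}}
Let $u,v,w$ have weights $2,2,3$. For $\psi\in\Lie(x,y)$ of weight $\geq2$, define $\Phi(\psi)\in\Lie(u,v,w)$ by sending the five generators of Lemma~\ref{lem:free} to $0,u,v,0,w$, in this order. Write $F=\Phi(\psi)$. For odd elements $X,Y$ of any Lie algebra we then have
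\begin{equation}\label{eq:X}
\psi(X,Y)=F\bigl(Y^2,[X,Y],[Y^2,X]\bigr)\qquad\text{if }X^2=0.
\end{equation}
If $\psi$ satisfies \eqref{eq:anti}, it follows that
\begin{equation}\label{eq:Y}
\psi(X,Y)=-F\bigl(X^2,[X,Y],[Y,X^2]\bigr)\qquad\text{if }Y^2=0.
\end{equation}
By Example~\ref{ex:low}, $\Phi$ is defined on all of $\ogrt_1$.

\begin{thm}\label{thm:bound}
The map $\Phi$ embeds $\ogrt_1$ into $\Lie(w)=\Q w\oplus\Q w^2$.
\end{thm}

This is proved in the next three subsections. We first explain how it gives the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:three} and~\ref{prop:six} below, $\sigma_3$ and $\{\sigma_3,\sigma_3\}$ are nonzero elements of $\ogrt_1$. They have different weights, so by Theorem~\ref{thm:bound} they form a basis. The Jacobi identity gives $\{\sigma_3,\{\sigma_3,\sigma_3\}\}=0$. Their span is therefore a Lie algebra, free on the odd element $\sigma_3$.
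\end{proof}

\subsection{The braid action}
Let $L$ be the free Lie algebra on generators $z_1,z_2,z_4$ of weight 1. For $\{i,j,k\}=\{1,2,4\}$ define an odd derivation $\delta_{ij}=-\delta_{ji}$ of $L$ by
\[
\delta_{ij}z_i=[z_i,z_j],\qquad \delta_{ij}z_j=-[z_i,z_j],\qquad \delta_{ij}z_k=0.
\]
The following is the usual infinitesimal braid action. We check that it survives the change of parity.

\begin{lemma}\label{lem:action}
The assignments $t_{i3}\mapsto\ad_{z_i}$ and $t_{ij}\mapsto\delta_{ij}$, for $i,j\neq3$, define an action of $\ot_4$ on $L$ by derivations. It preserves the ideal generated by any one of the elements $z_i^2$ and $(z_1+z_2+z_4)^2$.
\end{lemma}
\begin{proof}
The relations that involve the index 3 restate the definition of $\delta_{ij}$. It remains to see that $\delta_{ij}$ commutes with $\delta_{ik}+\delta_{jk}$. On $\Lie(z_i,z_j)$, which $\delta_{ij}$ preserves, this sum agrees with $\ad_{z_k}$. Since $\delta_{ij}z_k=0$, the commutator vanishes on $z_i$ and $z_j$. On $z_k$ it equals $-\delta_{ij}[z_i+z_j,z_k]=0$. The last claim follows from $\delta_{ij}(z_i^2)=-[z_i^2,z_j]$, $\delta_{ij}(z_k^2)=0$ and $\delta_{ij}(z_1+z_2+z_4)=0$.
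\end{proof}

Put $p=z_1$, $q=z_2$, $s=-z_4$ and $r=s-p-q$. Then $t_{13},t_{23},t_{34}$ act by the brackets with $p,q,s$. The elements $t_{12}$ and $t_{24}$ act by $\alpha=\delta_{12}$ and $\beta=\delta_{24}$, whose values are
\[
\begin{array}{c|cccc}
&p&q&r&s\\\hline
\alpha&[p,q]&-[p,q]&0&0\\
\beta&0&-[q,s]&0&-[q,s].
\end{array}
\]
In formulas for derivations we write $z$ for $\ad_z$, so that $[\delta,z]=\delta(z)$. The pentagon now gives
\begin{equation}\label{eq:pentL}
\psi(\alpha,\beta+q)+\psi(p+q,s)=\psi(q,s)+\psi(\alpha+p,\beta+s)+\psi(\alpha,q),
\end{equation}
as derivations of $L$ and of its quotients by the ideals of Lemma~\ref{lem:action}.

We will use two observations. First, the table shows that
\begin{equation}\label{eq:killq}
(\alpha+p)(q)=(\beta+s)(q)=0.
\end{equation}
Second, modulo $p^2$ and $q^2$ the element $[p,q]$ commutes with $p$ and $q$. It is then killed by $\alpha$, and so
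\begin{equation}\label{eq:alpha}
\alpha^2=0\qquad\text{on }L/(p^2,q^2).
\end{equation}

\subsection{Injectivity}

\begin{prop}\label{prop:inj}
If $\psi\in\ogrt_1^{(n)}$, $n\geq3$, and $\Phi(\psi)=0$, then $\psi=0$.
\end{prop}
\begin{proof}
Consider \eqref{eq:pentL} on $L/(p^2,q^2)$. The three terms with first argument $\alpha$ or $q$ vanish, by \eqref{eq:X} and \eqref{eq:alpha}. Apply what is left to $q$. By \eqref{eq:killq} we get
\[
[\psi(p+q,s),q]=0.
\]
Read this in the associative algebra $\Q\langle p,q,s\rangle/(p^2,q^2)$, which has as a basis the words containing neither $pp$ nor $qq$. The coefficient of a basis word in $\psi(p+q,s)$ is the coefficient in $\psi$ of its image under $p,q\mapsto x$, $s\mapsto y$.

Suppose that $\psi\neq0$. As $\Lie(x)$ is zero in weight $n$, some word occurring in $\psi$ contains $y$. In this word replace each $y$ by $s$, and each maximal power of $x$ by an alternating word in $p$ and $q$. An initial and a final power of $x$ are separated by a $y$, so we can arrange that the resulting word $m$ neither begins nor ends with $q$. Then $qm$ is a basis word that occurs in $q\,\psi(p+q,s)$ but not in $\psi(p+q,s)\,q$, a contradiction.
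\end{proof}

\subsection{The image}
We now pass to $G=L/(p^2,q^2,r^2)$, where $s=p+q+r$. Consider its elements
\[
a=[p,q],\qquad u=s^2,\qquad v=[q,s],\qquad w=[u,q],\qquad w'=[a,r].
\]
Expanding $s$ gives
\[
v=[p+r,q],\qquad u-v=[p,r]=(p+r)^2,\qquad u-a=[p+q,r],\qquad [p,s]=a+u-v.
\]

\begin{lemma}\label{lem:G}
The inner derivations $a,u,v,w,w'$ freely generate a Lie subalgebra of $\Der(G)$. Moreover $\beta^2=v-u$ and $[\alpha,\beta]=a-u$ in $\Der(G)$.
\end{lemma}
\begin{proof}
Let $d$ be the odd derivation of $\Lie(x,y)$ with $dx=x^2$ and $dy=y^2$. Then $d$, $x-d$ and $y-d$ have square zero in $\Lie(x,y)\rtimes\Q d$. So $G$ maps to this Lie algebra by $q\mapsto d$, $p\mapsto x-d$, $r\mapsto y-d$. The images of $a,u,v,w,w'$ are
\[
x^2,\qquad [x,y],\qquad x^2+y^2,\qquad -[x^2,y]-[y^2,x],\qquad [x^2,y].
\]
By Lemma~\ref{lem:free} the five elements freely generate a subalgebra of $G$. This subalgebra has trivial center, so it embeds in $\Der(G)$.

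Both $\beta^2$ and $v-u=-[p,r]$ kill $p$ and $r$, and
\[
\beta^2q=-\beta[p+r,q]=-[p+r,[p+r,q]]=[v-u,q].
\]
Both $[\alpha,\beta]$ and $a-u=-[p+q,r]$ kill $r$, and on the generators $s$ and $p$ we have
\[
[\alpha,\beta]s=-\alpha[q,s]=[a,s]=[a-u,s],\qquad
[\alpha,\beta]p=\beta[p,q]=[p,[q,r]]=[a-u,p].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:image}
If $\psi\in\ogrt_1^{(n)}$, $n\geq3$, then $F=\Phi(\psi)$ lies in $\Lie(w)$.
\end{prop}
\begin{proof}
We evaluate \eqref{eq:pentL} in $\Der(G)$. Lemma~\ref{lem:G} and equations \eqref{eq:X}, \eqref{eq:Y}, \eqref{eq:alpha} give four of the terms:
\[
\begin{array}{c|ccc|c}
(X,Y)&X^2&Y^2&[X,Y]&\psi(X,Y)\\\hline
(\alpha,\beta+q)&0&-u&-u&F(-u,-u,0)\\
(q,s)&0&u&v&F(u,v,w)\\
(\alpha+p,\beta+s)&a&0&2a-v&-F(a,2a-v,w)\\
(\alpha,q)&0&0&-a&F(0,-a,0).
\end{array}
\]
For the last argument of $F$ we used $\alpha u=0$ in the first row. In the third row we used \eqref{eq:killq} and $[a,q]=[v,q]=0$, which give
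\[
(\beta+s)[p,q]=[[s,p],q]=[a+u-v,q]=w.
\]
A Lie polynomial in a single element of weight 2 vanishes in weight $n\geq3$, so the first and last rows contribute nothing.

The remaining term $\psi(p+q,s)$ is a Lie polynomial in $r$ and $p+q$, and $r^2=0$. By \eqref{eq:X}, applied to that polynomial, it is a Lie polynomial in $(p+q)^2=a$, $[r,p+q]=u-a$ and $[a,r]=w'$. Call it $H(a,u,w')$. The pentagon has become the identity
\[
H(a,u,w')=F(u,v,w)-F(a,2a-v,w)
\]
in the free Lie algebra on $a,u,v,w,w'$. The left-hand side vanishes if we set $a=w'=0$, and also if we set $u=w'=0$, again because $n\geq3$. Hence
\[
F(u,v,w)=F(0,-v,w),\qquad F(0,v,w)=F(a,2a-v,w).
\]
The first equation says that $F$ does not depend on its first argument. Putting $a=v/2$ in the second shows that it does not depend on its second argument either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Combine Example~\ref{ex:low} with Propositions~\ref{prop:inj} and~\ref{prop:image}.
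\end{proof}

\section{The solutions of weights 3 and 6}\label{sec:existence}

\subsection{The element \texorpdfstring{$\sigma_3$}{sigma3}}
For disjoint sets of indices $I,J$ put $t_{IJ}=\sum_{i\in I,\,j\in J}t_{ij}$. The defining relations imply
\begin{equation}\label{eq:comm}
[t_{ij},t_{IJ}]=0\qquad\text{if }i,j\in I,\text{ or }i,j\in J,\text{ or }i,j\notin I\cup J.
\end{equation}
So for disjoint $I,J,K$ the elements $X=t_{IJ}$, $Y=t_{JK}$, $Z=t_{KI}$ satisfy the relations of $\ot_3$, namely $[X,Y]=[Y,Z]=[Z,X]$. Call this common value $c$. The Jacobi identity reads $[c,X+Y+Z]=0$, whence
\begin{equation}\label{eq:sigmac}
\sigma_3(X,Y)=[c,Z].
\end{equation}

\begin{prop}\label{prop:three}
We have $\sigma_3\in\ogrt_1$.
\end{prop}
\begin{proof}
Antisymmetry is clear, and the 3-cycle equation follows from \eqref{eq:sigmac} and the Jacobi identity.

Write $\pent(\psi)$ for the left side of \eqref{eq:pent} minus the right side, and let $D=\sum_{i<j}t_{ij}\in\ot_4$. Each argument in \eqref{eq:pent} has the form $X=t_{IJ}$ for adjacent intervals $I<J$. The difference $D-X$ is a sum of generators as in \eqref{eq:comm} and of elements $\pm t_{I\cup J,\{k\}}$, all of which commute with $X$. Thus $[D,X]=2X^2$, and for each of the five pairs of arguments
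\[
[D,[X,Y]]=2[X^2,Y]+2[Y^2,X]=2\sigma_3(X,Y).
\]
Therefore $2\pent(\sigma_3)=[D,\pent([x,y])]$. Finally, $\pent([x,y])=-[t_{12},t_{34}]-[t_{13},t_{24}]=0$.
\end{proof}

\subsection{Recollection: Mac Lane's coherence theorem}
Let $\Gamma$ be the connected graph whose vertices are the complete bracketings of the permutations of $1,2,3,4$. Its edges are the moves $(IJ)\to(JI)$ and $((IJ)K)\to(I(JK))$, applied to the whole word or to a bracket inside it. Here $I,J,K$ denote bracketed words, and also their sets of letters.

\begin{thm}[Mac Lane {\cite[Section~4]{MacLane}}, see also \cite{CLA}]\label{thm:maclane}
The graph $\Gamma$ becomes simply connected when discs are attached along the following cycles: the bigons $(IJ)\to(JI)\to(IJ)$; the squares expressing the functoriality and naturality of the moves; the pentagons formed by the five bracketings of an ordered word; and the hexagons formed by the two paths
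\begin{gather*}
((IJ)K)\to(I(JK))\to((JK)I)\to(J(KI)),\\
((IJ)K)\to((JI)K)\to(J(IK))\to(J(KI)).
\end{gather*}
\end{thm}

Given a homogeneous $\psi\in\Lie(x,y)$, label each move $(IJ)\to(JI)$ by $0$, and each move $((IJ)K)\to(I(JK))$ by $\psi(t_{IJ},t_{JK})$. A \emph{potential} for $\psi$ is a family of elements $\phi_T\in\ot_4$ of the same weight as $\psi$, indexed by the vertices of $\Gamma$, such that every move $T\to T'$ has label $\phi_T-\phi_{T'}$.

\begin{lemma}\label{lem:potential}
A homogeneous $\psi$ lies in $\ogrt_1$ if and only if it has a potential.
\end{lemma}
\begin{proof}
A potential exists precisely when the labels, counted with orientation, sum to zero along every cycle. Let $\psi\in\ogrt_1$. The sum vanishes on the bigons, and on the squares because opposite sides have equal labels. It vanishes on the pentagons by \eqref{eq:pent}. On a hexagon it is $\psi(t_{IJ},t_{JK})+\psi(t_{JK},t_{KI})-\psi(t_{JI},t_{IK})$, which is zero by \eqref{eq:anti} and \eqref{eq:cycle}. By Theorem~\ref{thm:maclane} it vanishes on all cycles.

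Conversely, suppose there is a potential. The pentagon on the word $1234$ gives \eqref{eq:pent}. Next keep the letter 4 fixed on the far right. Up to moves with label $0$, the two moves $((13)2)\to(1(32))$ and $((23)1)\to(2(31))$ form a cycle, so $\psi(t_{13},t_{32})+\psi(t_{23},t_{31})=0$. This implies \eqref{eq:anti}, since $t_{13}$ and $t_{32}$ act on the centerless Lie algebra $L$ as the brackets with two free generators. A hexagon on the letters $1,2,3$ now gives \eqref{eq:cycle} in $\ot_4$, and hence in $\ot_3$ after setting $t_{i4}=0$.
\end{proof}

\subsection{The self-bracket}

\begin{prop}\label{prop:six}
The element $\{\sigma_3,\sigma_3\}$ is nonzero and lies in $\ogrt_1$.
\end{prop}
\begin{proof}
Write $\sigma=\sigma_3$, so that $\{\sigma,\sigma\}=[\sigma,\sigma]+2\partial_\sigma\sigma$. We first compute modulo the ideal generated by $x^2$, which $\partial_\sigma$ preserves. There $\sigma\equiv[y^2,x]$ and $[\sigma,x]\equiv0$, so
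\[
\partial_\sigma\sigma\equiv-[[\sigma,y^2],x]\equiv-[\sigma,\sigma].
\]
Thus $\{\sigma,\sigma\}\equiv-2(y^2x-xy^2)^2$. This is nonzero in $\Q\langle x,y\rangle/(x^2)$, as the word $xy^4x$ shows.

Now choose a potential $\phi$ for $\sigma$. We claim that $\ot_4$ has an odd derivation $\Theta$ such that
\begin{equation}\label{eq:Theta}
\Theta(t_{IJ})=[\phi_T,t_{IJ}]\qquad\text{whenever $T$ contains the bracket $(IJ)$ and }|I|+|J|\leq3.
\end{equation}
Use the case of two letters to define $\Theta$ linearly on the span of the $t_{ij}$. The choice of $T$ does not matter. Indeed, two vertices containing $(ij)$ or $(ji)$ are joined by moves that swap $i$ and $j$ or treat $(ij)$ as one letter, and the labels of these moves commute with $t_{ij}$ by \eqref{eq:comm}.

In the case of three letters we may assume, after moves with label $0$, that $T$ contains $((ij)k)$. Put $X=t_{ij}$, $Y=t_{jk}$, $Z=t_{ki}$, so that $t_{IJ}=Y-Z$. By \eqref{eq:sigmac}, the moves $((ij)k)\to(i(jk))$ and $((ji)k)\to(j(ik))$ have labels $[c,Z]$ and $-[c,Y]$. Hence
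\[
\Theta(Y-Z)-[\phi_T,Y-Z]=-[[c,Z],Y]-[[c,Y],Z]=-[c,[Y,Z]]=-[c,c]=0,
\]
and \eqref{eq:Theta} holds. Each defining relation of $\ot_4$ is a bracket of two elements on which $\Theta$ agrees with one and the same $\ad_{\phi_T}$: take $T=((ij)(kl))$ or $T=(((ij)k)l)$. So $\Theta$ extends to a derivation, as claimed.

Finally, set $\Omega_T=2\Theta(\phi_T)-[\phi_T,\phi_T]$. This is unchanged by the moves $(IJ)\to(JI)$. Consider a move $T\to T'$ of the form $((IJ)K)\to(I(JK))$, and put $X=t_{IJ}$, $Y=t_{JK}$ and $S=\sigma(X,Y)=\phi_T-\phi_{T'}$. By \eqref{eq:Theta} for $T$ and for $T'$, the derivation $\Theta-\ad_{\phi_T}$ sends $X$ to $0$ and $Y$ to $-[S,Y]$. It therefore sends $S$ to $(\partial_\sigma\sigma)(X,Y)$, and
\[
\Omega_T-\Omega_{T'}=2\Theta(S)-2[\phi_T,S]+[S,S]=\{\sigma,\sigma\}(X,Y).
\]
Thus $\Omega$ is a potential for $\{\sigma,\sigma\}$, and Lemma~\ref{lem:potential} completes the proof.
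\end{proof}

\end{document}
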